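# Convex action and polynomial-time Monte Carlo for polarons in an attractive one-dimensional Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a lattice regularization of the one-dimensional two-component Fermi gas with contact attraction in a box. We find a change of the auxiliary-field variables, with unit Jacobian, that makes the effective action strictly convex for every coupling, lattice size and population imbalance. The Langevin equation in the new variables is real and converges to the correct distribution in a polynomially bounded Langevin time. The zero-temperature polaron energy at any impurity concentration can be computed in time polynomial in the lattice parameters and the inverse error, with no assumption on the spectral gap. Ground-state density correlation functions follow at a cost that is also polynomial in the inverse gap.

## I. Introduction

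Auxiliary-field quantum Monte Carlo replaces interacting fermions by free fermions in a fluctuating field [1]. It is efficient when the weight of the field is positive and the sampling equilibrates quickly. For attractive fermions, positivity usually comes from a symmetry between the two spin components. A population imbalance breaks that symmetry, and this has motivated the use of the complex Langevin method [2].

Doi, Tajima and Tsutsui [3] applied that method to the attractive Gaudin–Yang model [4]. They extracted the polaron energy from an imaginary-time Green's function at finite temperature and impurity concentration, and found agreement with McGuire's zero-temperature result [5]. They checked reliability run by run, and observed positive determinants in the parameter range they studied. Positivity in one dimension is familiar from world-line methods [6], and the absence of a significant sign problem was also observed in Ref. [7]. Positivity, however, bounds neither the equilibration time nor the statistical error.

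Rigorous cost bounds for interacting fermions have advanced recently. The polynomial-time algorithms of Refs. [8,9] cover strong attraction, but rest on a Kramers or conjugate-pair symmetry that an imbalance breaks. Other results require weak coupling [10] or interactions confined to a few modes [11]. General one-dimensional algorithms require a size-independent gap [12] or an inverse temperature at most logarithmic in the size [13]. The Bethe ansatz gives the energies of the continuum model, and determinant formulas for the Green's function of a single impurity [14]. To our knowledge, no polynomial bound is known for simulating the imbalanced gas at strong coupling and finite impurity concentration.

In this paper we prove such a bound in the zero-temperature limit, which is the limit in which Ref. [3] defines the polaron energy. We use a projector formulation in a box and choose the auxiliary field so that a change of variables makes the whole action convex. The fermion determinants become linear terms.

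The construction draws on the theory of directed polymers, whose moments describe attracting particles [15]. Our auxiliary field is that of the log-gamma polymer [16]. The closest earlier work is by O'Connell, Seppäläinen and Zygouras [17], building on Ref. [18]. They showed that the geometric RSK map on a rectangle preserves volume and turns the sum of inverse weights into a positive Laurent polynomial, and they also treated one wall. Convexity in those geometries follows from their formulas, but the particles spread and no ground state of finite density is reached. We construct the corresponding map between two walls, for arbitrary temporal extent. We also use the standard parametrization of totally positive matrices [19]. Potentials written as ratios of minors appear in Ref. [20], and log-concavity in related ensembles is studied in Ref. [21].

Section II defines the lattice action, and Sec. III constructs the new variables. Section IV introduces the observables. Section V bounds the relaxation time and the cost, and Sec. VI summarizes the results and their limits. The atomic mass and $\hbar$ are set to one.

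## II. The Gaudin–Yang model

We consider $N_\uparrow$ and $N_\downarrow$ fermions between hard walls at $0$ and $L$, with

$$
H=-\frac12\sum_i\partial_{x_i}^2-\frac12\sum_l\partial_{y_l}^2-g\sum_{i,l}\delta(x_i-y_l),\qquad g>0. \tag{1}
$$

The lattice positions are $ma$ with $m=1,\dots,2K$, so that $L=(2K+1)a$. The time slices $n=0,\dots,N_\tau$ have spacing $a_\tau=a^2$, and $N_\tau\ge2$ is even. Each particle hops by $\pm a$ per step. It occupies $m=2j-1$ on even slices and $m=2j$ on odd slices, where $j=1,\dots,K$. Thus $0\le N_\sigma\le K$.

The hop from an even to an odd slice is the matrix $B_{jk}=\delta_{jk}+\delta_{j+1,k}$, and the next hop is $B^{\mathsf T}$. Let $\Gamma(B)$ be the second quantization of $B$. Its elements in the occupation basis are products of two minors of $B$, one for each spin. We define

$$
\mathcal T=e^{-2a_\tau H_{\rm lat}}=F^{\mathsf T}F,\qquad F=V^{1/2}\,\Gamma(B/2)\,V^{1/2},\qquad V=(1+\gamma)^{\sum_j n_{j\uparrow}n_{j\downarrow}} . \tag{2}
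$$

The matrix $\mathcal T$ is positive definite. Its entries are nonnegative, because a nonnegative bidiagonal matrix has nonnegative minors.

The singular values of $B/2$ are $\cos(pa)$ with $p=\pi l/L$, $l=1,\dots,K$. This gives the kinetic energy $p^2/2+O(a^2)$. Sites on one slice are $2a$ apart, so $1+\gamma$ represents $e^{ga_\tau/2a}$, and the matching condition is $\gamma=ga/2$.

As a check, the two-body bound state on the infinite lattice has relative wave function $(1+2\gamma)^{-|x-y|/2a}$. Its binding energy $a_\tau^{-1}\ln[(1+\gamma)^2/(1+2\gamma)]$ tends to the continuum value $g^2/4$. All statements below concern the lattice model with arbitrary $\gamma>0$.

We introduce $d=K(N_\tau+1)$ independent fields $\phi_{j,n}$ with density

$$
\mathcal N\,e^{\theta\phi-(\theta-1)e^{\phi}},\qquad \theta=2+\frac1\gamma,\qquad \mathcal N=\frac{(\theta-1)^\theta}{\Gamma(\theta)}, \tag{3}
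$$

and put $w_{j,n}=e^{-\phi_{j,n}}$. The averages under Eq. (3) are $\langle w\rangle_0=1$ and $\langle w^2\rangle_0=1+\gamma$. Hence $\langle\prod_j w_j^{\,n_{j\uparrow}+n_{j\downarrow}}\rangle_0=V$ exactly.

With $C_n=\operatorname{diag}(w_{1,n},\dots,w_{K,n})$, the one-body propagator is

$$
\mathcal U=C_{N_\tau}B^{\mathsf T}C_{N_\tau-1}B\cdots C_2B^{\mathsf T}C_1BC_0 . \tag{4}
$$

Let $\Delta_k$ be its leading principal $k\times k$ minor, with $\Delta_0=1$. Let $|\Phi\rangle$ be the trial state in which spin $\sigma$ fills $j=1,\dots,N_\sigma$. For $\tau=N_\tau a_\tau$,

$$
A_{N_\uparrow,N_\downarrow}(\tau)\equiv\langle\Phi|e^{-\tau H_{\rm lat}}|\Phi\rangle
=\frac{\mathcal N^{\,d}\int d^d\phi\;e^{-S}}{2^{(N_\uparrow+N_\downarrow)N_\tau}(1+\gamma)^{\min(N_\uparrow,N_\downarrow)}}, \tag{5}
$$

where

$$
S=\sum_{j,n}\left[(\theta-1)e^{\phi_{j,n}}-\theta\phi_{j,n}\right]-\ln\Delta_{N_\uparrow}-\ln\Delta_{N_\downarrow}. \tag{6}
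$$

By the Lindström–Gessel–Viennot (LGV) lemma [22], $\Delta_k$ is a sum over families of $k$ nonintersecting world lines, each weighted by the product of the visited $w$. It is therefore positive, and $S$ is real.

The action is not convex in $\phi$ once the world lines can fluctuate. The determinants contribute minus the covariance matrix of the occupation numbers to the Hessian. A common shift $\phi\to\phi-t$ leaves this contribution unchanged, while the positive contribution vanishes as $t\to\infty$.

## III. Langevin method

We now construct variables in which $S$ is convex. Let $Z_{j,n}\in\mathbb R^K$ be row $j$ of the product (4) taken up to slice $n$, regarded as a column vector. Then $Z_{j,0}=w_{j,0}e_j$, with $e_j$ the standard basis, and

$$
Z_{j,n}=w_{j,n}\times\begin{cases}Z_{j,n-1}+Z_{j+1,n-1},& n\text{ odd},\\ Z_{j-1,n-1}+Z_{j,n-1},& n\text{ even},\end{cases} \tag{7}
$$

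with $Z_{0,n}=Z_{K+1,n}=0$. We collect the vectors on the boundary of the space-time region into the $K\times(K+n)$ matrix

$$
X^{(n)}=\big(Z_{1,0},Z_{1,2},\dots\ \big|\ Z_{1,n},\dots,Z_{K,n}\ \big|\ \dots,Z_{K,3},Z_{K,1}\big). \tag{8}
$$

The left group contains the even times before $n$, and the right group the odd times before $n$. We call the middle group the block.

Equation (7) produces $X^{(n)}$ from $X^{(n-1)}$ in two moves.

1. The block $(Z_1,\dots,Z_K)$ is replaced by the $K+1$ columns $(Z_1,\,Z_1+Z_2,\dots,Z_{K-1}+Z_K,\,Z_K)$. We call the result $\hat X$.
2. The last $K$ of these columns for odd $n$, or the first $K$ for even $n$, are multiplied by $w_{1,n},\dots,w_{K,n}$.

Let $b\le n$ be the position of the first block column of $X^{(n-1)}$. The first move is $\hat X=X^{(n-1)}E$, where the only nonzero entries of $E$ are $E_{c,c}=1$ for $c\le b+K-1$ and $E_{c,c+1}=1$ for $c\ge b$. By induction, row $i$ of $X^{(n)}$ vanishes outside columns $i,\dots,i+n$. We call a matrix with this property a band matrix.

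For $1\le k\le K$ and $1\le c\le n+1$, let $D_{k,c}$ be the minor in rows $1,\dots,k$ and columns $c,\dots,c+k-1$. Put $D_{0,c}=1$.

By the Cauchy–Binet formula, every minor of $X^{(n)}$ is a polynomial in $w$ with nonnegative coefficients, and is affine in each $w_{j,n}$. Moreover, $D_{k,c}>0$ by induction. Indeed, the Cauchy–Binet expansion of $D_{k,c}(\hat X)$ contains the term $D_{k,c}(X^{(n-1)})$ if $c\le b$, and the term $D_{k,c-1}(X^{(n-1)})$ if $c>b$.

Write $X=X^{(N_\tau)}$, with columns $x_1,x_2,\dots$. The new variables are the $d$ numbers

$$
u_{k,c}=\ln D_{k,c}(X),\qquad 1\le k\le K,\quad 1\le c\le N_\tau+1. \tag{9}
$$

The block of $X$ is $\mathcal U^{\mathsf T}$, and it starts at column $c_*=N_\tau/2+1$. Since $\det B=1$,

$$
\ln\Delta_k=u_{k,c_*},\qquad -\sum_{j,n}\phi_{j,n}=\ln\det\mathcal U=u_{K,c_*}. \tag{10}
$$

All terms of Eq. (6) except $\sum e^\phi$ are thus linear in $u$. Three lemmas control the remaining term and the measure. The first is a version of the classical parametrization [19].

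**Lemma 1.** *For each $u\in\mathbb R^d$ there is exactly one band matrix $X(u)$ with $D_{k,c}=e^{u_{k,c}}$. Every minor of $X(u)$ is a nonnegative combination of exponentials $e^{\alpha\cdot u}$ with $\|\alpha\|_1\le4d$.*

*Proof.* Order the band entries row by row, from left to right. Then

$$
D_{k,c}=D_{k-1,c}\,X_{k,c+k-1}+(\text{a polynomial in earlier entries}), \tag{11}
$$

which proves uniqueness.

For existence, put $y_{k,c}=D_{k,c}/D_{k-1,c}$ and form a planar network with vertices $(k,c)$, where $1\le k\le K$ and $1\le c\le K+N_\tau$. It has horizontal edges $(k,c)\to(k,c+1)$ of weight $y_{k,c+1}/y_{k,c}$ for $c\le N_\tau$, and diagonal edges $(k+1,c)\to(k,c+1)$ of weight one. Source $i$ is attached to $(i,1)$ with weight $y_{i,1}$, and sink $c$ is attached to $(1,c)$ with weight one.

The source-to-sink path matrix is a band matrix. By the LGV lemma, its minors are sums over vertex-disjoint path families.

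Only one family joins sources $1,\dots,k$ to sinks $c,\dots,c+k-1$. By induction on $i$, path $i$ must run horizontally to $(i,c)$ to avoid path $i-1$, and must then run diagonally to reach its sink. This family has weight $\prod_{i\le k}y_{i,c}=D_{k,c}$, so the path matrix is $X(u)$.

Finally, a family uses each of the $d$ nontrivial weights at most once, and each weight has an exponent vector of $\ell^1$ norm at most four. ∎

**Lemma 2.** *The Jacobian of $\phi\mapsto u$ has absolute value one.*

*Proof.* Let $dX^{(n)}$ be Lebesgue measure on the band entries. The triangular structure (11) gives

$$
\omega_n\equiv\prod_{k,c}\frac{dD_{k,c}}{D_{k,c}}=\frac{dX^{(n)}}{\prod_{c=1}^{n+1}D_{K,c}(X^{(n)})}. \tag{12}
$$

Since $X^{(0)}$ is diagonal, $\omega_0=\prod_j dw_{j,0}/w_{j,0}$. We show that each step multiplies $\omega$ by $\prod_j dw_j/w_j$, where $w_j=w_{j,n}$. Let $Z$ be the block of $X^{(n-1)}$.

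Consider the first move. The band of every row meets the block. Its block entries $z_\alpha,\dots,z_\beta$ become $z_\alpha,\,z_\alpha+z_{\alpha+1},\dots,z_\beta$, and its other entries are copied. The only constraint on the new row is that the alternating sum of its block entries vanishes. Dropping the last of these entries leaves a unitriangular map. Hence

$$
dX^{(n-1)}=\delta^K(\hat X\kappa)\,d\hat X ,
$$

where $\kappa$ has alternating entries $\pm1$ on the $K+1$ new columns and vanishes elsewhere.

Consider the second move. Given $X^{(n)}$, the condition $\hat X\kappa=0$ determines the $w_j$ uniquely. The derivatives of $\hat X\kappa$ with respect to $\ln w_j$ are, up to signs, the $K$ columns of $\hat X$ that are being rescaled. Their determinant is $\det Z$. Let $m_j$ be the number of band entries in the $j$th of these columns. The Faddeev–Popov formula for the rescaling gives

$$
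dX^{(n)}=\det Z\;\prod_j w_j^{m_j}\frac{dw_j}{w_j}\;dX^{(n-1)}. \tag{13}
$$

It remains to transform the denominator of Eq. (12). Unitriangular column operations show that $D_{K,c}(\hat X)$ equals $D_{K,c}(X^{(n-1)})$ for $c\le b$, and $D_{K,c-1}(X^{(n-1)})$ for $c>b$. Thus every old minor occurs once, except $\det Z$, which occurs twice.

The $j$th rescaled column lies in exactly $m_j$ of the $n+1$ windows of $K$ consecutive columns. Both numbers count the pairs $(i,c)$ with $1\le i\le K$ and $1\le c\le n+1$ for which $i+c-1$ is the index of that column. The denominator is therefore multiplied by $\det Z\prod_jw_j^{m_j}$, which cancels the same factor in Eq. (13). ∎

**Lemma 3.** *The quantity $W=\sum_{j,n}e^{\phi_{j,n}}$ is a sum of ratios, each with a minor of $X$ in the numerator and one of the $D_{K,c}$ in the denominator.*

*Proof.* For even $n\ge2$, an alternating sum of Eq. (7) telescopes to

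$$
Z_{K,n-1}=\sum_{j=1}^K(-1)^{K-j}\,e^{\phi_{j,n}}Z_{j,n}. \tag{14}
$$

For even $n<N_\tau$, put $c=n/2+1$, so that $x_c=Z_{1,n}$. Define a linear functional $f$ on the basis $Z_{1,n},\dots,Z_{K,n}$ by $f(Z_{j,n})=(-1)^{j-1}$.

By Eq. (7), $f$ annihilates $Z_{1,n+1},\dots,Z_{K-1,n+1}$. These are columns $c+1,\dots,c+K-1$ of $X^{(n+1)}$. All later blocks start at or after column $c+1$, so later steps change these columns only by invertible triangular operations among themselves. Their span is preserved, and therefore

$$
f(v)=\det(v,x_{c+1},\dots,x_{c+K-1})/D_{K,c}. \tag{15}
$$

Applying $f$ to Eq. (14) and moving $v$ to the last position gives

$$
\sum_je^{\phi_{j,n}}=\frac{\det(x_{c+1},\dots,x_{c+K-1},Z_{K,n-1})}{D_{K,c}},\qquad n=2,4,\dots,N_\tau-2. \tag{16}
$$

The vector $Z_{K,n-1}$ is a column of $X$ to the right of the others, so the numerator is a minor.

Reversing the order of the columns exchanges the rules for odd and even steps. The same argument then gives

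$$
\sum_je^{\phi_{j,n}}=\frac{\det(Z_{1,n-1},x_c,\dots,x_{c+K-2})}{D_{K,c}},\qquad n\text{ odd},\quad c=N_\tau+1-\frac{n-1}2 . \tag{17}
$$

Two slices remain. For $n=0$, evaluate Eq. (15) at $v=e_j$. It shows that $e^{\phi_{j,0}}D_{K,1}$ is the minor in columns $2,\dots,K$ with row $j$ omitted. For $n=N_\tau$, apply Cramer's rule to Eq. (14). It shows that $e^{\phi_{j,N_\tau}}D_{K,c_*}$ is the minor in columns $c_*,\dots,c_*+K$ with column $c_*+j-1$ omitted. ∎

These lemmas give the central result.

**Theorem 1.** *For all $K$, even $N_\tau\ge2$, $\gamma>0$ and $0\le N_\uparrow,N_\downarrow\le K$, the map $\phi\mapsto u$ is a volume-preserving diffeomorphism of $\mathbb R^d$. In the new variables,*

$$
S(u)=(\theta-1)W(u)+\theta\,u_{K,c_*}-u_{N_\uparrow,c_*}-u_{N_\downarrow,c_*},\qquad W(u)=\sum_\alpha q_\alpha e^{\alpha\cdot u}, \tag{18}
$$

*with $q_\alpha>0$ and $\|\alpha\|_1\le5d$. The action is strictly convex. Both $S(u)$ and $\phi(u)$ can be evaluated in a number of operations polynomial in $d$.*

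*Proof.* Equation (18) follows from Eq. (10) and Lemmas 1 and 3.

By Lemma 2 the map is a local diffeomorphism. If $u$ stays in a bounded set, then $\sum e^{\phi}=W(u)$ and $\sum\phi=-u_{K,c_*}$ are bounded, so $\phi$ is bounded. The map is thus proper. A proper local diffeomorphism of $\mathbb R^d$ is a covering map, and hence a diffeomorphism.

A positive sum of exponentials is convex. If the vectors $\alpha$ did not span $\mathbb R^d$, then $S$ would be affine along some direction, and the integral in Eq. (5) would diverge. So the convexity is strict.

The sum over $\alpha$ need not be expanded. The network of Lemma 1 gives $X(u)$ by a recursion, and Lemma 3 gives $W$ from $O(K+N_\tau)$ determinants. To recover $\phi$, we solve the linear system (14), or its mirror image, on the last slice, undo the two moves, and repeat. ∎

We accordingly use the real Langevin equation

$$
du=-\nabla S(u)\,dt+\sqrt2\,d\eta_t , \tag{19}
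$$

where $\eta_t$ is a standard Brownian motion in $\mathbb R^d$. Since $S$ is smooth and convex, the solution does not explode. Its stationary distribution is $\pi\propto e^{-S}d^du$. The population imbalance enters only through a constant term in the drift.

## IV. Observables

Let $E(N_\uparrow,N_\downarrow)$ be the lowest energy of $H_{\rm lat}$ at the given particle numbers. Following Ref. [3], we define the polaron energy as the lowest energy in the channel with one added minority particle:

$$
U=E(N_\uparrow,N_\downarrow+1)-E(N_\uparrow,N_\downarrow),\qquad N_\downarrow<K. \tag{20}
$$

There is no momentum projection in a box. The corresponding Green's function and effective energy are

$$
G(\tau)=\frac{\langle\Phi|c\,e^{-\tau H_{\rm lat}}c^\dagger|\Phi\rangle}{\langle\Phi|e^{-\tau H_{\rm lat}}|\Phi\rangle}=\frac{A_{N_\uparrow,N_\downarrow+1}(\tau)}{A_{N_\uparrow,N_\downarrow}(\tau)},\qquad
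U(\tau)=\frac1{2a_\tau}\ln\frac{G(\tau)}{G(\tau+2a_\tau)}, \tag{21}
$$

where $c^\dagger$ creates a spin-down fermion at $j=N_\downarrow+1$.

We first bound the overlap of $\Phi$ with the ground state. Every configuration $\zeta$, with ordered positions $\zeta_i$ for each spin, is reached from $\Phi$ in $K$ applications of $\mathcal T$. It suffices to place particle $i$ at $\min(i+s,\zeta_i)$ after $s$ applications. Since $V\ge1$, this gives $\mathcal T^K(\Phi,\zeta)\ge4^{-2K^2}$.

By the Perron–Frobenius theorem, the normalized ground state $\psi_0$ is unique and positive, so $\sum_\zeta\psi_0(\zeta)\ge1$. Its eigenvalue satisfies $\Lambda\le\|V\|^2\le(1+\gamma)^{2K}$. The equation $\Lambda^K\psi_0=\mathcal T^K\psi_0$ now yields

$$
\langle\Phi|\psi_0\rangle^2\ge e^{-Q},\qquad Q=4K^2\ln[4(1+\gamma)]. \tag{22}
$$

In each sector, $A(\tau)$ is log-convex, with $A(0)=1$ and $A(\tau)\ge e^{-Q-\tau E}$. Hence

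$$
E\le\frac1{2a_\tau}\ln\frac{A(\tau)}{A(\tau+2a_\tau)}\le-\frac{\ln A(\tau)}\tau\le E+\frac Q\tau .
$$

Subtracting the two sectors gives a bound that uses no spectral gap:

$$
|U(\tau)-U|\le Q/\tau . \tag{23}
$$

We also consider products $\mathcal O$ of occupation numbers at distinct points $v=(j,n)$ on even slices. These describe the screening cloud, the contact and the correlations between impurities. Let $I_\sigma$ be the set of points for spin $\sigma$. The projected expectation value of $\mathcal O$ is the mean under $\pi$ of

$$
\mathcal O_w=\prod_\sigma\frac1{\Delta_{N_\sigma}}\Big(\prod_{v\in I_\sigma}w_v\frac{\partial}{\partial w_v}\Big)\Delta_{N_\sigma}. \tag{24}
$$

This is the conditional probability that the world lines visit the given points, so $0\le\mathcal O_w\le1$. Because $\Delta_k$ is affine in each $w_v$, a fixed number of insertions requires only a fixed number of determinants.

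Let $E_{\rm gap}$ be the gap in the sector, and let the insertions lie at least $\tau_0$ from both ends. By Eq. (22), the projected trial states are proportional to $\psi_0+\chi$, with $\chi\perp\psi_0$ and

$$
\|\chi\|\le\delta=e^{Q/2-\tau_0E_{\rm gap}} .
$$

For $\delta\le1$, the projected and ground-state expectation values therefore differ by at most $2\delta+2\delta^2\le4\delta$.

## V. Results

To turn convexity into quantitative bounds, we estimate the width of $\pi$ and the regularity of $S$. Let $u^0$ be the image of $\phi=0$.

Expand $\Delta_{N_\uparrow}\Delta_{N_\downarrow}$ into world lines. This exhibits $\pi$ as a mixture of product distributions. In each of them, $e^{\phi_v}$ is gamma distributed with rate $\theta-1$ and shape $z\in\{\theta,\theta-1,\theta-2\}$, so that $z\ge1/\gamma$.

The mean of $\phi_v$ is $\Psi(z)-\ln(\theta-1)$ and its variance is $\Psi'(z)$, where $\Psi$ is the digamma function. We have

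$$
|\Psi(z)-\ln z|\le\frac1z,\qquad \left|\ln\frac z{\theta-1}\right|\le\gamma,\qquad \Psi'(z)\le\frac1z+\frac1{z^2}.
$$

It follows that $\langle\phi_v^2\rangle_\pi\le\gamma+5\gamma^2$. Each $D_{k,c}$ is affine in $w_v$ with nonnegative coefficients, so $|\partial u_{k,c}/\partial\phi_v|\le1$. Therefore

$$
\langle|u-u^0|^2\rangle_\pi\le R^2\equiv d^3(\gamma+5\gamma^2). \tag{25}
$$

**Theorem 2.** *There is a universal constant $c_0>0$ such that the spectral gap of Eq. (19) satisfies*

$$
\lambda\ge\frac{c_0}{d^3(\gamma+5\gamma^2)} \tag{26}
$$

*for all particle numbers. If the initial fields are drawn independently from Eq. (3), the total variation distance from $\pi$ at Langevin time $t$ is at most $[24(1+\gamma)]^{d/2}e^{-\lambda t}$.*

*Proof.* For any log-concave probability distribution and any point $u^0$, the spectral gap is at least $c_0/\langle|u-u^0|^2\rangle$, with $c_0$ independent of the dimension [23]. Theorem 1 and Eq. (25) give Eq. (26).

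The $\chi^2$ divergence from $\pi$ decays at least as fast as $e^{-2\lambda t}$. Initially,

$$
1+\chi^2=\langle\Delta_{N_\uparrow}\Delta_{N_\downarrow}\rangle_0\,\big\langle(\Delta_{N_\uparrow}\Delta_{N_\downarrow})^{-1}\big\rangle_0 .
$$

Counting world lines bounds the first factor by $[4(1+\gamma)]^d$. Keeping a single family in each determinant bounds the second by $6^d$, since $\langle w^{-1}\rangle_0\le2$ and $\langle w^{-2}\rangle_0\le6$. The total variation distance is at most $\sqrt{\chi^2}$. ∎

Theorem 2 concerns continuous Langevin time. To include discretization and statistical errors, we use the theorem of Dyer, Frieze and Kannan [24]. Suppose a convex body is given by a membership test and lies between known concentric balls. Then a randomized algorithm can estimate its volume to relative error $\epsilon$, and sample it uniformly to total variation error $\epsilon$. The cost is polynomial in the dimension, the ratio of the radii and $1/\epsilon$.

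We count arithmetic operations and evaluations of elementary functions. Each algorithm below succeeds with probability at least $3/4$, which can be increased by taking medians.

**Theorem 3.** *For all particle numbers and $0<\epsilon<1$, the following can be computed at a cost polynomial in $K$, $\gamma$, $1/\gamma$, $1/\epsilon$ and the additional quantities indicated.*

*(a) The amplitude $A(\tau)$ and the Green's function $G(\tau)$, to relative error $\epsilon$. The cost is also polynomial in $N_\tau$.*

*(b) The polaron energy $U$, to absolute error $\epsilon/a_\tau$.*

*(c) Any ground-state correlation function of a fixed number of densities on even slices, to absolute error $\epsilon$. The cost is also polynomial in the number of slices spanned and in $1/(a_\tau E_{\rm gap})$, given a lower bound $E_{\rm gap}$ on the gap.*

*Proof.* Put $s(u)=S(u)-S(u^0)+d$. We need three estimates.

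First, $s\ge0$. Since $\Delta_k(w)\le\Delta_k(1)\prod_v\max(w_v,1)$,

$$
S(u)-S(u^0)\ge\sum_v\left[(\theta-1)(e^{\phi_v}-1)-\theta\phi_v-2\max(-\phi_v,0)\right].
$$

Each bracket is at least $e^{\phi_v}-1$ for $\phi_v\le0$, and at least $e^{\phi_v}-1-2\phi_v$ for $\phi_v\ge0$. Both are at least $-1$.

Second, $s\le2d+1$ whenever $|u-u^0|\le r\equiv1/(10\theta d)$. On this ball, each exponential in Eq. (18) grows by a factor at most $e^{5dr}\le1+1/\theta$. We have $W(u^0)=d$, and the linear terms change by at most one.

Third, convexity implies

$$
\int e^{-(S-\min S)/2}\,d^du\le2^d\int e^{-(S-\min S)}\,d^du ,
$$

as one sees by dilating by a factor of two about the minimizer. Since $\min s\le d$, we obtain $\langle e^{s/2}\rangle_\pi\le e^{2d}$. Hence $s$ exceeds $s_*=4d+2\ln(1/\epsilon)$ with probability at most $\epsilon$.

Set $p=\lceil s_*^2/\epsilon\rceil$ and consider the convex body

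$$
\mathcal K=\left\{(u,z)\in\mathbb R^d\times\mathbb R^p:\ |u-u^0|\le R/\sqrt\epsilon,\quad |z|\le1-s(u)/p\right\}. \tag{27}
$$

It contains the ball of radius $r$ about $(u^0,0)$, and lies in the concentric ball of radius $1+R/\sqrt\epsilon$. Membership is decided in polynomial time by Theorem 1.

For $|u-u^0|\le R/\sqrt\epsilon$, the fiber of $\mathcal K$ over $u$ has volume $(1-s/p)_+^p$ times that of the unit $p$-ball. The factor $(1-s/p)_+^p$ is at most $e^{-s}$. For $s\le s_*$, it is at least $(1-s^2/p)e^{-s}\ge(1-\epsilon)e^{-s}$. By Eq. (25), the region $|u-u^0|>R/\sqrt\epsilon$ has probability at most $\epsilon$.

Thus the volume of $\mathcal K$ determines $\int e^{-S}d^du$ to relative error $3\epsilon$. The $u$ component of a uniform point of $\mathcal K$ is within $3\epsilon$ of $\pi$ in total variation. After rescaling $\epsilon$, Ref. [24] and Eq. (5) prove (a), and also provide a polynomial-time sampler for $\pi$.

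For (b), choose an even $N_\tau\ge2Q/\epsilon$. The projection error (23) is then at most $\epsilon/2a_\tau$. Computing the four amplitudes in Eq. (21) to relative error $\epsilon/8$ adds at most $\epsilon/2a_\tau$.

For (c), choose $\tau_0\ge[Q/2+\ln(8/\epsilon)]/E_{\rm gap}$, so that the projection error is at most $\epsilon/2$. Average the bounded estimator (24) over $O(\epsilon^{-2})$ independent samples, each within $\epsilon/4$ of $\pi$. ∎

Since $K\simeq L/2a$ and $\gamma=ga/2$, the cost at fixed $g$ is polynomial in both the box length and the inverse lattice spacing. It is uniform in the particle numbers, from a single impurity to the balanced gas. We used Ref. [24] to keep the proof short. Faster algorithms for log-concave distributions are available [25].

## VI. Summary

We have shown that the auxiliary-field action of a lattice Gaudin–Yang model in a box is strictly convex in the logarithms of suitable minors of a boundary matrix. This holds for every attraction, population imbalance and projection time. Reference [3] established the reliability of a Langevin calculation numerically over a range of parameters. Here convergence is proved for all couplings and populations, and the polaron energy is obtained with a controlled error at polynomial cost. The result does not require the spin symmetry used in Refs. [8,9].

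The formulation differs from that of Ref. [3]: it uses hard walls, a different lattice action, and a trial state in place of the thermal trace. Finite temperature is not covered. A trace replaces $\Delta_k$ by a sum of principal minors, whose logarithm is no longer one of our coordinates. We also give no bound on $E_{\rm gap}$, which enters Theorem 3(c), and no variance bound for off-diagonal correlators in the bulk. The polynomial degrees have not been optimized, and no simulations were performed.

Theorem 1 extends directly to $n_f$ spin components when $\theta>n_f$, because each further determinant adds only a linear term. Whether comparable variables exist for the thermal trace or for unequal masses remains open.

## References

1. G. Sugiyama and S. E. Koonin, Ann. Phys. **168**, 1 (1986).
2. C. E. Berger et al., arXiv:1907.10183.
3. T. M. Doi, H. Tajima and S. Tsutsui, arXiv:2105.11072.
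4. M. Gaudin, Phys. Lett. A **24**, 55 (1967); C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967).
5. J. B. McGuire, J. Math. Phys. **7**, 123 (1966).
6. J. E. Hirsch, R. L. Sugar, D. J. Scalapino and R. Blankenbecler, Phys. Rev. B **26**, 5033 (1982).
7. A. Alexandru, P. F. Bedaque and N. C. Warrington, arXiv:1805.00125.
8. C. Rayudu, J. Takahashi, O. Parekh and A. Zhao, arXiv:2611.10039.
9. Z. Yang, Y. Zhang, Y. Su, X. Wang, X. Wang and T. Li, arXiv:2611.26382.
10. Z. Han, Y. Zhao and Z.-W. Liu, arXiv:2609.35159.
11. J. Jiang, N. Ju, O. Parekh, C. Rayudu and A. Zhao, arXiv:2610.02167.
12. Z. Landau, U. Vazirani and T. Vidick, Nat. Phys. **11**, 566 (2015).
13. E. Crosson and A. W. Harrow, Quantum **5**, 395 (2021).
14. O. Gamayun, A. G. Pronko and M. B. Zvonarev, arXiv:1511.05922.
15. M. Kardar, Nucl. Phys. B **290**, 582 (1987).
16. T. Seppäläinen, Ann. Probab. **40**, 19 (2012).
17. N. O'Connell, T. Seppäläinen and N. Zygouras, Invent. Math. **197**, 361 (2014), arXiv:1210.5126.
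18. I. Corwin, N. O'Connell, T. Seppäläinen and N. Zygouras, Duke Math. J. **163**, 513 (2014).
19. S. Fomin and A. Zelevinsky, Math. Intelligencer **22**, 23 (2000).
20. B. R. Marsh and K. Rietsch, Adv. Math. **366**, 107027 (2020).
21. J. Baslingker, M. Krishnapur and M. Madiman, arXiv:2412.15116.
22. B. Lindström, Bull. London Math. Soc. **5**, 85 (1973); I. Gessel and G. Viennot, Adv. Math. **58**, 300 (1985).
23. R. Kannan, L. Lovász and M. Simonovits, Discrete Comput. Geom. **13**, 541 (1995); S. G. Bobkov, Ann. Probab. **27**, 1903 (1999).
24. M. Dyer, A. Frieze and R. Kannan, J. ACM **38**, 1 (1991).
25. Y. Kook and S. S. Vempala, arXiv:2411.13462.
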